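\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage[portrait,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Pv}{\mathbb{P}}
\newcommand{\Ev}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\inv}{^{(-1)}}

\begin{document}
\title[Explosion of CMJ branching processes]{A necessary and sufficient condition for the explosion of Crump-Mode-Jagers branching processes}
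\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Crump-Mode-Jagers branching processes (BPs) explode. The criterion needs no moment, independence or regularity assumption, and it involves only the marginal laws of the birth-times of the first, second, \dots\ child. If the number of children born in some initial interval has a finite moment of some positive order, it reduces to the convergence of $\sum_N 1/(N\al_N)$, where $\al_N$ is essentially the Malthusian parameter of the BP in which only the first $N$ children are kept. For age-dependent BPs with arbitrary offspring and birth-time distributions it becomes a pair of explicit conditions. These also decide explosion for epidemics with arbitrary contagious intervals, whose forward and backward versions we show to explode simultaneously. Komj\'athy's criterion for epidemics with incubation times turns out to be false in general, and we identify the birth-time distributions for which it holds. Finally, a BP with pure birth reproduction and monotone rates explodes only if a single individual does.
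\end{abstract}
\maketitle

\section{Introduction and model}

\subsection{Introduction}
In a Crump-Mode-Jagers (CMJ) branching process, each individual gives birth at the points of her own independent copy of a point process $\xi$. The process explodes if, with positive probability, infinitely many individuals are born in bounded time. Explosion governs the size of weighted distances in scale-free random graphs and the shape of preferential attachment trees, see \cite{Kom16,Iyer24}. In this paper we characterise explosion for every $\xi$.

Most of the literature concerns age-dependent BPs, where an individual has a random number $X$ of children with i.i.d.\ birth-times. For exponential birth-times there is a classical integral test \cite{Har63}. Sevast'yanov \cite{Sev67,Sev70} and Vatutin \cite{Vat87} extended it to birth-time distributions that behave roughly like a power at the origin; see also Grey \cite{Grey74} and Grishechkin \cite{Gri87}. Bramson \cite{Bra78} treated the case where the children born at age $0$ form a critical Galton-Watson process, assuming $2+\delta$ moments. Amini, Devroye, Griffiths and Olver \cite{ADGO} allowed arbitrary birth-times, but required $X$ to be \emph{plump}: for some $\delta\in(0,1)$,
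\begin{equation}\label{eq:plump}
\Pv(X>x)\ge x^{-(1-\delta)}\quad\text{for all large }x.
\end{equation}
They proved that explosion is then equivalent to \emph{min-summability}, the summability over all generations of the shortest birth-time in the generation, and that this equivalence can fail for lighter tails.

The systematic study of explosion with dependent birth-times is due to Komj\'athy \cite{Kom16}, who developed an operator approach and comparison theorems. Her main application, continuing the thesis of Gulikers \cite{Gul14}, is to epidemics with incubation times and plump offspring. Since then, Iyer \cite{Iyer24} has found a general sufficient condition. Alsmeyer, Kolesko, Meiners and Stonner \cite{AKMS} studied the case $\Ev[\xi(0)]=1$, and obtained a necessary and sufficient test when $\xi$ is Poisson with a cumulative intensity that is convex near $0$. Galganov and Ilienko \cite{GI26} studied pure birth reproduction, and pointed out that no explicit characterisation was available even in that case.

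\subsection{Summary of results}
Let $\sigma_i$ be the age of a mother at the birth of her $i$th child. Here are two ways in which $N$ individuals can give rise to $M\ge N^2$ individuals. They can multiply exponentially, each using only her first $N$ children. This takes time about $(\log M)/\al_N$, where $\al_N$ solves $\sum_{i\le N}\Ev[\e^{-\al_N\sigma_i}]=1+1/N$. Or they can wait until one of them has $M$ children. This takes time about $q(N,M)$, the $1/N$-quantile of $\sigma_M$.

In Section \ref{s:general} we prove that no other mechanism is ever needed. Apart from two trivial cases, the BP explodes if and only if there are integers $N_{k+1}\ge N_k^2$, $N_1\ge16$, with
\[
\sum_{k\ge1}\min\Big\{\frac{\log N_{k+1}}{\al_{N_k}},\ q(N_k,N_{k+1})\Big\}<\infty,
\]
see Theorem \ref{thm:main}. The `if' part uses test functions, which we prepare in Section \ref{s:operator}. Its two ingredients are related to earlier ideas: the first to the thinning arguments of \cite{Sev67,Kom16}, the second to the recursion of \cite{ADGO} and to Iyer's condition \cite{Iyer24}. The main new point is the `only if' part. We obtain the following consequences.

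1) Explosion depends only on the one-dimensional marginals of $\xi(t)$ (Corollary \ref{cor:marginals}).

2) If $\Ev[\xi(t_0)^\ve]<\infty$ for some $t_0,\ve>0$, the BP explodes if and only if $\sum_N1/(N\al_N)$ converges (Theorem \ref{thm:series}). The moment assumption is optimal (Example \ref{ex:moment}).

3) The test of \cite{AKMS} holds for every $\xi$ with $\Ev[\xi(0)]=1$ and $1+\ve$ moments, without the Poisson and convexity assumptions (Corollary \ref{cor:critical}).

In Section \ref{s:agedep} we show that an arbitrary age-dependent BP explodes if and only if it satisfies a min-summability condition and an integral condition (Theorem \ref{thm:agedep}).

In Section \ref{s:incu} we turn to epidemics. The forward and backward processes explode simultaneously, for every offspring distribution and every contagious interval, so Theorem \ref{thm:agedep} decides both (Theorem \ref{thm:epidemic}). It is stated in \cite[Theorems 7.1 and 7.2]{Kom16} that an epidemic with birth-times $\sigma$ and incubation times $I$ explodes if and only if the two age-dependent BPs with birth-times $\sigma$ and $I$ do. This is claimed for plump $X$ in the backward case and for plump power-laws in the forward case, and conjectured for all plump $X$ in the forward case. We show that both statements and the conjecture are false without a further assumption on $\sigma$, and we find the exact assumption (Theorem \ref{thm:incu}, Example \ref{ex:counter}).

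In Section \ref{s:examples} we write out the criterion for pure birth reproduction and answer a question from \cite{GI26} about monotone and regularly varying rates.

\subsection{Open problems}
Theorem \ref{thm:main} also estimates the small quantiles of the explosion time, but only up to constant factors, a polynomial change of the level and an additive error. Sharp asymptotics remain open. For conservative BPs, we do not know whether the corresponding finite sums give the order of the time needed to reach a given population size.

\subsection{The model}
A reproduction process $\xi$ is a random sequence $0\le\sigma_1\le\sigma_2\le\dots\le\infty$, where $\sigma_i=\infty$ means that there is no $i$th child. We write $\xi(t):=\#\{i:\sigma_i\le t\}$. The BP starts from one ancestor born at time $0$. An individual born at time $\tau$ has children at times $\tau+\sigma_i$, using an independent copy of $\xi$. Let $D(t)$ be the number of individuals born by time $t$. The BP is \emph{explosive} if $\Pv(D(t)=\infty)>0$ for some $t$, and \emph{conservative} otherwise.

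The BP is trivially explosive if $\Pv(\xi(t)=\infty)>0$ for some $t$, or if $\xi(0)\ge1$ almost surely. We therefore assume
\begin{equation}\label{eq:A}
\xi(t)<\infty\ \text{ a.s.\ for all }t<\infty,\qquad p_0:=\Pv(\xi(0)=0)>0.
\end{equation}
Let $V_n$ be the first date of birth in generation $n$, and let $V:=\lim_nV_n$ be the \emph{explosion time}. Each generation has finitely many members born by time $t$, so $\{D(t)=\infty\}=\{V\le t\}$.

We write $F_Y$ for the distribution function of $Y$, and $F\inv(y):=\inf\{t\ge0:F(t)\ge y\}$. Our conventions are $\inf\varnothing=\infty$, $\sup\varnothing=0$, $1/0=\infty$ and $1/\infty=\e^{-\infty}=0$. A series \emph{converges} if one of its tails is finite, and $\int_0\cdots<\infty$ means that the integral over some interval $(0,\delta)$ is finite.

\section{The operator and its test functions}\label{s:operator}

In this section only the first half of \eqref{eq:A} is used. For a measurable $f:\R\to[0,1]$ that vanishes on $(-\infty,0)$, set $f(-\infty):=0$ and
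\[
(Qf)(t):=\Ev\Big[1-\prod_{i\ge1}\big(1-f(t-\sigma_i)\big)\Big].
\]
Put $\eta:=F_V$. The following facts are known \cite{Grey74}, \cite[Section 2]{Kom16}; we include the short proof.

\begin{lemma}\label{lem:basic}
We have $\eta=Q\eta$, and $f\le Qf$ implies $f\le\eta$. If the BP is explosive, then $\eta(t)>0$ for all $t>0$. For any $t_0>0$, deleting the points of $\xi$ beyond $t_0$ does not affect explosivity.
\end{lemma}
\begin{proof}
By the branching property, $F_{V_n}=Q^n\ind_{[0,\infty)}$, and $F_{V_n}\downarrow\eta$. Since $Q$ preserves order, dominated convergence gives the first two claims. If the BP is explosive, let $t_*:=\inf\{t:\eta(t)>0\}$. Then $\eta(t_*+\cdot)$ is a fixed point of $Q$, so $\eta(t)\ge\eta(t_*+t)>0$ for $t>0$. The last claim follows because $\eta(t_0)$ depends only on the points of $\xi$ in $[0,t_0]$.
\end{proof}

For $s\in[0,1]$ and $\la,b\in(0,\infty)$ define
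\[
\Phi(s;\la,b):=\Ev\Big[1-\prod_{i:\,\la\sigma_i\le b}\big(1-s\e^{-\la\sigma_i}\big)\Big].
\]
This function is concave in $s$ and vanishes at $s=0$. Hence, if $\Phi(s;\la,b)\ge s$ holds for some $s$, it holds for all smaller $s$.

\begin{lemma}[Piecewise exponential test functions]\label{lem:stair}
Let $0<b_1<b_2<\dots\to\infty$ and $\la_k\in(0,\infty)$ satisfy
\begin{equation}\label{eq:stair}
\Phi(\e^{-b_k};\la_k,b_{k+1})\ge\e^{-b_k}\quad\text{for all }k,
\end{equation}
and $S:=\sum_kb_{k+1}/\la_k<\infty$. Then $\eta(2S)\ge\e^{-b_1}$, so the BP is explosive.
\end{lemma}
\begin{proof}
For $u\ge b_1$ let
\[
\tau(u):=\int_u^\infty\sum_{k\ge1}\frac{1}{\la_k}\ind\{b_k\le v\le2b_{k+1}\}\,\dd v .
\]
This function decreases continuously and strictly from $\tau(b_1)\le2S$ to $0$. Define $f(\tau(u)):=\e^{-u}$, and $f:=0$ outside $(0,\tau(b_1)]$.

Let $u\in[b_k,b_{k+1}]$, $t=\tau(u)$ and $0\le\la_kx\le b_{k+1}$. Since $[u,u+\la_kx]\subset[b_k,2b_{k+1}]$, we have $\tau(u+\la_kx)\le t-x$. Therefore $f(t-x)\ge\e^{-u}\e^{-\la_kx}$, and
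\[
(Qf)(t)\ge\Phi(\e^{-u};\la_k,b_{k+1})\ge\e^{-u}=f(t).
\]
So $f\le Qf$, and Lemma \ref{lem:basic} gives $\eta(2S)\ge f(\tau(b_1))=\e^{-b_1}$.
\end{proof}

\section{General reproduction processes}\label{s:general}

\subsection{The criterion}
For integers $N,M\ge1$ and $\la>0$ set $m_N(\la):=\sum_{i=1}^N\Ev[\e^{-\la\sigma_i}]$ and
\[
\al_N:=\sup\{\la>0:m_N(\la)\ge1+1/N\},\qquad q(N,M):=F_{\sigma_M}\inv(1/N).
\]
The sequence $\al_N\in[0,\infty]$ is non-decreasing. Without the term $1/N$, it would be the Malthusian parameter of the BP that keeps only the first $N$ children. That term is needed, for instance, when $\Ev[\xi(0)]=1$.

\begin{definition}
A \emph{chain} is a sequence of integers $(N_k)_{k\ge1}$ with $N_1\ge16$ and $N_{k+1}\ge N_k^2$. Its \emph{length} is $\sum_kc(N_k,N_{k+1})$, where
\[
c(N,M):=\min\Big\{\frac{\log M}{\al_N},\ q(N,M)\Big\}.
\]
Let $\Lambda(N)$ be the infimum of the lengths of the chains with $N_1=N$.
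\end{definition}

\begin{theorem}[Explosion $=$ a chain of finite length]\label{thm:main}
Assume \eqref{eq:A}. The BP is explosive if and only if there is a chain of finite length. In that case, for all large $N$,
\begin{equation}\label{eq:quant}
F_V\inv(N^{-4})\le32\,\Lambda(N),\qquad \Lambda(N)\le144\,F_V\inv(N^{-1/12})+48\,N^{-1/12}.
\end{equation}
\end{theorem}

The comparison theorem \cite[Theorem 3.7]{Kom16} requires a coupling of two reproduction processes that is valid for all small times at once. Theorem \ref{thm:main} shows that, for explosivity, one time at a time is enough.

\begin{corollary}[Only the marginals matter]\label{cor:marginals}
Let $\xi,\xi'$ satisfy \eqref{eq:A}, and suppose that for some $t_0>0$ we have $\Pv(\xi(t)\ge n)\le\Pv(\xi'(t)\ge n)$ for all $t\le t_0$ and all $n$. If $\xi$ gives an explosive BP, then so does $\xi'$.
\end{corollary}
\begin{proof}
Delete all points beyond $t_0$, using Lemma \ref{lem:basic}. Then $F_{\sigma_n}\le F_{\sigma_n'}$ for each $n$, so every chain is at most as long for $\xi'$ as for $\xi$.
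\end{proof}

We prove Theorem \ref{thm:main} with one lemma for each direction.

\begin{lemma}\label{lem:step}
Let $N\ge16$, $M\ge N^2$ and $0<x<\infty$. Suppose that
\[
\text{\upshape(a)}\ \ x>(\log M)/\al_N\qquad\text{or}\qquad\text{\upshape(b)}\ \ \Pv(\sigma_M\le x)\ge1/(2N).
\]
Then $\la:=(\log M)/(4x)$ satisfies $\Phi(N^{-4};\la,4\log M)\ge N^{-4}$.
\end{lemma}
\begin{proof}
Write $s:=N^{-4}$, $\Phi:=\Phi(s;\la,4\log M)$ and $w_i:=\e^{-\la\sigma_i}\ind\{\la\sigma_i\le4\log M\}$.

In case (a) we have $\la<\al_N$, so $\sum_{i\le N}\Ev[w_i]\ge m_N(\la)-NM^{-4}\ge1+1/(2N)$. Moreover,
\[
1-\prod_{i\le N}(1-sw_i)=\sum_{i\le N}sw_i\prod_{j<i}(1-sw_j)\ge s(1-Ns)\sum_{i\le N}w_i .
\]
Thus $\Phi\ge s(1-N^{-3})(1+1/(2N))\ge s$.

In case (b), on $\{\sigma_M\le x\}$ we have $w_i\ge M^{-1/4}$ for all $i\le M$. Since $M^{3/4}\ge N^{3/2}$ and $1-\e^{-y}\ge y/2$ on $[0,1]$,
\[
\Phi\ge\frac{1-\exp(-sN^{3/2})}{2N}\ge\frac{s\sqrt N}{4}\ge s.\qedhere
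\]
\end{proof}

For the converse we read off a chain from the distribution of $V$. Suppose that the BP is explosive and $\eta(0)=0$, and put $T(y):=F_V\inv(1/y)$. By Lemma \ref{lem:basic}, $T(y)$ is finite for large $y$ and decreases to $0$. Further,
\begin{equation}\label{eq:T}
\eta(T(y))\ge1/y,\qquad\eta(t)<1/y\ \text{ for }t<T(y).
\end{equation}

\begin{lemma}\label{lem:key}
Suppose that the BP is explosive and $\eta(0)=0$. For every large $N$ there is an integer $M\ge N^2$ such that, with $L:=N^{1/12}$,
\begin{equation}\label{eq:key}
c(N,M)\le24\,\big(T(L)-T(M^2)+1/L\big).
\end{equation}
\end{lemma}
\begin{proof}
We take $N$ so large that $T(L)\le1$ and $L\ge3$, and increase it finitely many more times below.

\emph{Step 1: a point where an exponential touches $\eta$ from above.} Let
\[
\Delta:=T(L)-T(N^2)+1/L,\qquad\la:=(\log L)/\Delta,\qquad J:=[T(L)-\Delta,T(L)].
\]
The function $\eta$ is non-decreasing and right-continuous, hence upper semicontinuous. So $u\mapsto\e^{-\la u}\eta(u)$ attains its maximum over $J$ at some point $t$. Put $s:=\eta(t)$. Comparing $t$ with $T(L)$ gives
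\begin{equation}\label{eq:s}
s\ge\e^{-\la\Delta}\eta(T(L))\ge L^{-2}.
\end{equation}
As $N\to\infty$ we have $\la\to\infty$ and $s\le\eta(T(L))\to0$. With $w(x):=\e^{-\la x}\ind\{x\le1\}$, we claim that
\begin{equation}\label{eq:touch}
\eta(t-x)\le s\,w(x)+N^{-2}\qquad\text{for all }x\ge0.
\end{equation}
For $x>1$ the left-hand side is $0$. For $x\le1$ with $t-x\in J$ we use the maximality of $t$. In the remaining case $t-x<T(N^2)$, and we use \eqref{eq:T}.

\emph{Step 2: the children after the $N$th.} For $i>N$, let $x_i$ be the smallest positive multiple of $1/L$ that is at least $T(L)-T(i^2)$. The $x_i$ are non-decreasing, they take at most $L+1\le2L$ values, and
\begin{equation}\label{eq:xi}
x_i\le T(L)-T(i^2)+1/L .
\end{equation}
Let $E:=\{\sigma_i\le x_i\text{ for some }i>N\}$. Outside $E$ we have $t-\sigma_i<T(i^2)$, and so $\eta(t-\sigma_i)<i^{-2}$, for every $i>N$.

Given $\xi$, mark each $i\le N$ independently with probability $w(\sigma_i)$, and let $Y$ be the number of marks. Then $\Ev[Y]\le m_N(\la)$ and $\Ev[(1-s)^Y]=\Ev\big[\prod_{i\le N}(1-sw(\sigma_i))\big]$. For $y_i,z_i\in[0,1]$ we have $1-\prod(1-y_i)\le1-\prod(1-z_i)+\sum(y_i-z_i)_+$. Together with \eqref{eq:touch} and $\sum_{i>N}i^{-2}\le1/N$, this gives
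\begin{equation}\label{eq:split}
s=(Q\eta)(t)\le\Ev[1-(1-s)^Y]+2/N+\Pv(E).
\end{equation}

\emph{Step 3: the case $\Pv(E)\le2L^{-9}$.} Here $2/N+\Pv(E)\le L^{-8}\le s^4$ by \eqref{eq:s}, so
\begin{equation}\label{eq:Y}
\Ev[1-(1-s)^Y]\ge s-s^4 .
\end{equation}
Since $\xi(1)<\infty$, dominated convergence shows that $\Ev\big[\prod_{i\ge1}(1-w(\sigma_i))\big]\to p_0$ as $\la\to\infty$. Hence $\Pv(Y=0)\ge p_0/2$ for large $N$. The left-hand side of \eqref{eq:Y} is then at most $s(1-p_0/2)+\Pv(Y\ge2)$, which yields
\[
\Pv(Y\ge2)\ge p_0s/2-s^4.
\]
Next, $1-(1-s)^y\le sy-s^2\ind\{y\ge2\}$ for integers $y\ge0$. Using \eqref{eq:Y} once more, we get for large $N$
\[
m_N(\la)\ge\Ev[Y]\ge1+s\,\Pv(Y\ge2)-s^3\ge1+\frac{p_0s^2}{4}\ge1+\frac{p_0}{4L^4}\ge1+\frac1N .
\]
Thus $\al_N\ge\la$ and $c(N,N^2)\le(2\log N)/\la=24\Delta$. This implies \eqref{eq:key} with $M=N^2$.

\emph{Step 4: the case $\Pv(E)>2L^{-9}$.} Among the indices that share a value of $x_i$, only the smallest matters in the definition of $E$, because $\sigma_i$ is non-decreasing in $i$. So $E$ is a union of at most $2L$ events $\{\sigma_i\le x_i\}$, and there is an $i>N$ with
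\[
\Pv(\sigma_i\le x_i)\ge L^{-10}\ge1/N.
\]
If $i\ge N^2$, take $M=i$; then $q(N,M)\le x_M$. If $i<N^2$, take $M=N^2$. Then $\Pv(\sigma_N\le x_M)\ge L^{-10}$, so $\la':=(\log L)/x_M$ satisfies $m_N(\la')\ge N\cdot L^{-10}\cdot L^{-1}=L\ge2$. Hence $\al_N\ge\la'$ and $c(N,M)\le24x_M$. In both cases \eqref{eq:xi} gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(N_k)$ be a chain of finite length and let $\ve>0$. Set
\begin{equation}\label{eq:choice}
x_k:=c(N_k,N_{k+1})+\ve2^{-k},\qquad\la_k:=\frac{\log N_{k+1}}{4x_k},\qquad b_k:=4\log N_k .
\end{equation}
Lemma \ref{lem:step} gives \eqref{eq:stair}, and $\sum_kb_{k+1}/\la_k=16\sum_kx_k$. By Lemma \ref{lem:stair}, $\eta(32\sum_kx_k)\ge N_1^{-4}$. This proves explosivity and the first bound in \eqref{eq:quant}.

Conversely, let the BP be explosive. If $\eta(0)>0$, the Galton-Watson process with offspring $\xi(0)$ survives with positive probability. As $p_0>0$, this forces $\Ev[\xi(0)]>1$. Then for all large $N$ we have $m_N(\la)\ge\Ev[\xi(0)\wedge N]\ge1+1/N$ for every $\la$, so $\al_N=\infty$ and $\Lambda(N)=0$.

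If $\eta(0)=0$, start from a large $N_1$ and let $N_{k+1}$ be the integer that Lemma \ref{lem:key} assigns to $N_k$. Put $L_k:=N_k^{1/12}$. Since $N_{k+6}\ge N_{k+1}^{32}$, we have $L_{k+6}\ge N_{k+1}^2$. Also $L_{k+1}\ge2L_k$. Therefore
\[
\Lambda(N_1)\le24\sum_{k\ge1}\big(T(L_k)-T(L_{k+6})+1/L_k\big)\le144\,T(L_1)+48/L_1<\infty.\qedhere
\]
\end{proof}

\begin{remark}[A version with Laplace transforms only]\label{rem:laplace}
Let $\beta(N,M):=\sup\{\beta>0:\Ev[\e^{-\beta\sigma_M}]\ge1/N\}$. The equivalence in Theorem \ref{thm:main} remains true if $q(N,M)$ is replaced by $\tilde q:=(\log N)/\beta(N,M)$. Indeed, if $x>2\tilde q$, then taking $\beta=(2\log N)/x$ gives $1/N\le\Pv(\sigma_M\le x)+N^{-2}$, so case (b) of Lemma \ref{lem:step} applies. In the other direction, $q$ enters the proof of Lemma \ref{lem:key} only when $\Pv(\sigma_M\le x_M)\ge L^{-10}$. Then $\beta(N,M)\ge(\log L)/x_M$, so $\tilde q\le12x_M$.
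\end{remark}

\subsection{A series test}
Under a very weak moment condition there is no need to search for a chain.

\begin{theorem}\label{thm:series}
Assume \eqref{eq:A}. The BP is explosive if
\begin{equation}\label{eq:series}
\sum_N\frac1{N\al_N}\quad\text{converges}.
\end{equation}
If $\Ev[\xi(t_0)^\ve]<\infty$ for some $t_0,\ve>0$, then \eqref{eq:series} is also necessary.
\end{theorem}
\begin{proof}
Put $\al(u):=\al_{\lceil\e^u\rceil}$. Then \eqref{eq:series} says that $1/\al(u)$ is integrable at infinity. If it holds, then $N_k=2^{2^k}$, for large $k$, is a chain of finite length, because
\[
\frac{\log N_{k+1}}{\al_{N_k}}\le4\int_{\log N_{k-1}}^{\log N_k}\frac{\dd u}{\al(u)} .
\]

Now assume the moment condition. By Markov's inequality there is an integer $K$ such that, for $N\ge16$, $q(N,M)<t_0$ implies $M\le N^K$. We claim that if $N\ge16$, $M\ge N^2$ and $c(N,M)<t_0$, then
\begin{equation}\label{eq:nojump}
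(\log M)/\al_{N^K}\le4c(N,M).
\end{equation}
This is clear if $c(N,M)=(\log M)/\al_N$. Otherwise $c(N,M)=q(N,M)$ and $M\le N^K$. For $x>q(N,M)$ and $\la=(\log M)/(4x)$ we have $m_M(\la)\ge M\cdot N^{-1}\cdot M^{-1/4}\ge2$. So $\al_{N^K}\ge\al_M\ge\la$, and \eqref{eq:nojump} follows.

If the BP is explosive, take a chain of finite length. By \eqref{eq:nojump}, for all large $k$,
\[
\int_{K\log N_k}^{K\log N_{k+1}}\frac{\dd u}{\al(u)}\le4K\,c(N_k,N_{k+1}),
\]
and summing over $k$ proves \eqref{eq:series}.
\end{proof}

For example, if $X$ children with $\Ev[X]=\infty$ are born together after a standard exponential time, then $\al_N\sim\Ev[X\wedge N]$, and \eqref{eq:series} is the classical test for Markov BPs. The next corollary extends the main result of \cite{AKMS} and contains both sufficient conditions of that paper.

\begin{corollary}[Critical mass at zero]\label{cor:critical}
Assume \eqref{eq:A}, $\Ev[\xi(0)]=1$ and $\Ev[\xi(t_0)^{1+\ve}]<\infty$ for some $t_0>0$, $\ve\in(0,1]$. Let $\mu_+(t):=\Ev[\xi(t)]-1$. Then the BP is explosive if and only if
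\[
\int_0\frac{\mu_+\inv(y)}{y\log(1/y)}\,\dd y<\infty .
\]
\end{corollary}
\begin{proof}
Delete the points beyond $t_0$. If $\mu_+(t_0)=0$, then $\al_N=0$ for all $N$ and both statements fail. So let $\mu_+(t_0)>0$, and put $\hat\mu(\la):=\int_{(0,t_0]}\e^{-\la x}\mu_+(\dd x)$. Since $\Ev[(\xi(t_0)-N)_+]\le CN^{-\ve}$ for a constant $C$,
\[
1+\hat\mu(\la)-CN^{-\ve}\le m_N(\la)\le1+\hat\mu(\la).
\]
For $\la=(\ve\log N)/(4\mu_+\inv(N^{-\ve/4}))$ we have $\hat\mu(\la)\ge N^{-\ve/2}$. For $\la=(2\log N)/\mu_+\inv(N^{-2})$ we have $\hat\mu(\la)\le(1+\mu_+(t_0))N^{-2}$. Hence, for large $N$,
\[
\frac{\mu_+\inv(N^{-2})}{2\log N}\le\frac1{\al_N}\le\frac{4\mu_+\inv(N^{-\ve/4})}{\ve\log N}.
\]
For any $a>0$, the substitution $y=N^{-a}$ shows that $\sum_N\mu_+\inv(N^{-a})/(N\log N)$ converges if and only if the integral does. Now apply Theorem \ref{thm:series}.
\end{proof}

\section{Age-dependent processes}\label{s:agedep}

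In the age-dependent BP $(X,G)$, an individual has $X<\infty$ children with i.i.d.\ birth-times, independent of $X$, with distribution function $G$. We allow $G(\infty)<1$; a child with infinite birth-time is never born. We assume $1<\Ev[X]\le\infty$, since otherwise the family tree is finite or a single line. Let
\[
g(s):=1-\Ev[(1-s)^X],\qquad\hat G(\la):=\int_{[0,\infty)}\e^{-\la x}G(\dd x).
\]
The function $g$ is concave and strictly increasing, with $g(0)=0$. Conditioning on $X$ gives
\begin{equation}\label{eq:Qage}
(Qf)(t)=g\Big(\int f(t-x)G(\dd x)\Big),\qquad\Phi(s;\la,b)=g\Big(s\int_{[0,b/\la]}\e^{-\la x}G(\dd x)\Big).
\end{equation}
Fix $s_0\in(0,1)$ with $g(s_0)>s_0$, and define
\[
s_{k+1}:=g^{-1}(s_k),\qquad\la_*(s):=\sup\{\la>0:g(s\hat G(\la))\ge s\}.
\]
By concavity, $s_{k+1}/s_k\le s_0/g(s_0)<1$ and $\la_*$ is non-increasing. One may think of $1/s_k$ as the size of generation $k$, so that the first condition below is a deterministic form of min-summability.

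\begin{theorem}\label{thm:agedep}
The BP $(X,G)$ is explosive if and only if both of the following hold:
\begin{gather}
\sum_kG\inv(s_k)\quad\text{converges},\label{eq:M}\\
\int_0\frac{\dd s}{s\,\la_*(s)}<\infty.\label{eq:I}
\end{gather}
If $X$ is plump, then \eqref{eq:M} alone is necessary and sufficient. If $\Ev[X^\ve]<\infty$ for some $\ve>0$, then \eqref{eq:I} alone is necessary and sufficient.
\end{theorem}

\begin{remark}
The plump case is a form of the theorem of \cite{ADGO}. In general neither condition can be dropped. If $X\equiv2$ and $G$ is exponential, then \eqref{eq:M} holds and \eqref{eq:I} fails. If $\Pv(X>x)\sim1/\log x$ and $G(1)>0$, then $g^{-1}(s)\le\e^{-c/s}$ and so $\la_*(s)\ge c'/s$ for small $s$, with constants $c,c'>0$. Then \eqref{eq:I} holds, while \eqref{eq:M} fails if $G(1/k)<s_k$ for all $k$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:agedep}]
If $G(0)=1$, the BP is explosive and both conditions hold. So let $G(0)<1$, in which case \eqref{eq:A} holds.

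\emph{Necessity of \eqref{eq:M}.} Choose $j$ with $s_{k+j}\le s_{k+1}/2$ for all $k$. For large $k$, the numbers $t_k:=F_V\inv(s_k)$ are finite and non-increasing. Since $s_k\le\eta(t_k)=(Q\eta)(t_k)$,
\[
s_{k+1}\le\int\eta(t_k-x)G(\dd x)\le G(t_k-t_{k+j})+s_{k+j}.
\]
Hence $G\inv(s_{k+j})\le t_k-t_{k+j}$, which is summable.

\emph{Necessity of \eqref{eq:I}.} Theorem \ref{thm:main} provides a chain of finite length. Take $x_k,\la_k,b_k$ as in \eqref{eq:choice}. By \eqref{eq:stair} and \eqref{eq:Qage}, $\la_*(\e^{-u})\ge\la_k$ for $u\ge b_k$. Therefore
\[
\int_{b_1}^\infty\frac{\dd u}{\la_*(\e^{-u})}\le\sum_k\frac{b_{k+1}}{\la_k}=16\sum_kx_k<\infty .
\]

\emph{Sufficiency.} Let $\gamma(b):=-\log g^{-1}(\e^{-b})$, $b_0:=\log(1/s_0)$ and $b_{k+1}:=4\gamma(b_k)$. Then $b_{k+1}\ge4b_k$ and $\e^{-b_k}\le s_k$. Fix $K>1$. Call $k$ \emph{long} if $\gamma(b_k)>Kb_k$, and \emph{short} otherwise. For all large $k$ we find $\la_k$ satisfying \eqref{eq:stair}, with $b_{k+1}/\la_k$ summable. We use only \eqref{eq:M} for long $k$ and only \eqref{eq:I} for short $k$. Lemma \ref{lem:stair} then gives explosion.

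Let $k$ be long, and put $\ell:=\gamma(b_k)-b_k>(K-1)b_k$. Fix $j\ge1$ with $4^j(K-1)\ge2$. Then $\ell/2\ge b_{k-j}$, so $\e^{-\ell/2}\le s_{k-j}$. Set $x_k:=G\inv(s_{k-j})+2^{-k}$ and $\la_k:=\ell/(2x_k)$. We have $\la_kx_k\le b_{k+1}$ and
\[
\int_{[0,x_k]}\e^{-\la_kx}G(\dd x)\ge\e^{-\ell/2}G(x_k)\ge\e^{-\ell}.
\]
So $\Phi(\e^{-b_k};\la_k,b_{k+1})\ge g(\e^{-\gamma(b_k)})=\e^{-b_k}$. Moreover $b_{k+1}/\la_k=8x_k\gamma(b_k)/\ell\le8Kx_k/(K-1)$, which is summable by \eqref{eq:M}.

For short $k$ we need a quantitative form of concavity. Colour each child independently red with probability $r/2$, blue with probability $r/2$, and leave her uncoloured otherwise. The probability that both colours appear is $2g(r/2)-g(r)$, and it is at least $\Pv(X\ge2)r^2/2$. Hence
\begin{equation}\label{eq:concave}
g(r/2)\ge g(r)/2+\kappa r^2,\qquad\kappa:=\Pv(X\ge2)/4>0.
\end{equation}
Let $k$ be short. Put $s:=2\e^{-b_k}$ and $\la_k:=\min\{\la_*(s),2^kb_{k+1}\}$, which is positive for large $k$ by \eqref{eq:I}. Let $r:=s\hat G(\la_k)\le s$. Then $g(r)\ge s$, so $r\ge\e^{-\gamma(b_k)}$ and $\e^{-b_{k+1}}\le r^4$. The truncation in \eqref{eq:Qage} lowers $\hat G(\la_k)$ by at most $\e^{-b_{k+1}}$. By concavity and \eqref{eq:concave},
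\[
\Phi(s/2;\la_k,b_{k+1})\ge g\big((1-r^3)r/2\big)\ge(1-r^3)\,g(r/2)\ge s/2+\kappa r^2-r^3\ge s/2
\]
once $s\le\kappa$. This is \eqref{eq:stair}. Finally, for large $k$,
\[
\frac{b_{k+1}}{\la_k}\le2^{-k}+\frac{4Kb_k}{\la_*(2\e^{-b_k})}\le2^{-k}+16K\int_{b_k/4}^{b_k/2}\frac{\dd u}{\la_*(\e^{-u})}.
\]
The intervals of integration are disjoint, so these terms are summable by \eqref{eq:I}.

\emph{The two special cases.} Under \eqref{eq:plump}, for small $s$,
\begin{equation}\label{eq:gplump}
g(s)\ge(1-\e^{-1})\Pv(X>1/s)\ge s^{1-\delta/2}.
\end{equation}
So all large $k$ are long if $1<K<1/(1-\delta/2)$. If $\Ev[X^\ve]<\infty$ with $\ve\le1$, then $g(s)\le s^\ve\Ev[X^\ve]\le s^{\ve/2}$ for small $s$. So all large $k$ are short if $K=2/\ve$.
\end{proof}

\section{Processes with incubation and contagious periods}\label{s:incu}

We use the epidemic models of \cite[Section 4]{Kom16}. An individual has $X$ contacts, at i.i.d.\ times distributed as $\sigma$. In the \emph{forward} process she has one contagious interval $[I,C]$, and the contacts that fall in it are her children. In the \emph{backward} process each contact is tested against its own independent copy of $[I,C]$. The number $X$, the contact times and the intervals are independent, while the joint law of $(I,C)$ is arbitrary. The backward process is the age-dependent BP $(X,G)$ with
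\begin{equation}\label{eq:G}
G(t):=\Pv(\sigma\le t,\ I\le\sigma\le C).
\end{equation}

\subsection{The forward and the backward process}
Let $\eta^f$ and $\eta^b$ be the distribution functions of the two explosion times.

\begin{theorem}\label{thm:epidemic}
For any $X$ with $\Ev[X]>1$, any $\sigma$ and any $(I,C)$,
\[
\eta^f\le\eta^b\le g\circ\eta^f .
\]
Hence the forward process is explosive if and only if the backward process is, that is, if and only if $G$ from \eqref{eq:G} satisfies \eqref{eq:M} and \eqref{eq:I}. For plump $X$, this happens if and only if $G$ satisfies \eqref{eq:M}.
\end{theorem}

The first inequality is \cite[Theorem 4.14]{Kom16}. The second is in the spirit of the comparison of epidemics with site percolation in \cite{Kuu82}.

\begin{proof}
Let $\nu$ be the law of $\sigma$ restricted to $[I,C]$. This is a random measure of mass at most $1$ with mean $G$. The forward operator is
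\[
(Q^fh)(t)=\Ev\Big[g\Big(\int h(t-x)\nu(\dd x)\Big)\Big].
\]
By Jensen's inequality it is bounded by the backward operator \eqref{eq:Qage}, so $\eta^f\le\eta^b$ by Lemma \ref{lem:basic}.

For the other bound, let $h(t):=\int\eta^b(t-x)G(\dd x)$, so that $g\circ h=\eta^b$. Since $g(0)=0$, we may also apply Jensen's inequality to the measure $\nu$, and get
\[
(Q^fh)(t)\ge\Ev\Big[\int g(h(t-x))\,\nu(\dd x)\Big]=\int\eta^b(t-x)G(\dd x)=h(t).
\]
By Lemma \ref{lem:basic}, $h\le\eta^f$, so $\eta^b\le g\circ\eta^f$. Theorem \ref{thm:agedep} gives the rest.
\end{proof}

\subsection{When is it enough that both age-dependent processes explode?}
From now on $X$ is plump and $C=\infty$, so $G(t)=\Pv(I\le\sigma\le t)$. By Theorem \ref{thm:epidemic} we can speak of \emph{the} epidemic. Since $G\le\min\{F_\sigma,F_I\}$, its explosion requires the explosion of $(X,F_\sigma)$ and of $(X,F_I)$, as shown in \cite{Kom16}. We now decide when the converse holds. Let
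\[
n(p):=\#\{k\ge0:s_k>p\},\qquad n(0)=\infty .
\]
We have $\int_0^\delta n(F(t))\,\dd t=\sum_k\min\{\delta,F\inv(s_k)\}$. So, by Theorem \ref{thm:agedep},
\begin{equation}\label{eq:ntest}
(X,F)\text{ is explosive}\iff\int_0n(F(t))\,\dd t<\infty .
\end{equation}
If $X$ also has a finite moment of positive order, as the plump power-laws of \cite{Kom16} do, then $\gamma(b)/b$ lies between two constants larger than $1$ for large $b$. In that case $n(p)$ is of order $\log\log(1/p)$ as $p\to0$.

\begin{theorem}\label{thm:incu}
Let $X$ be plump. For a birth-time distribution $F_\sigma$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The epidemic is explosive for every incubation time $I$ such that $(X,F_I)$ is explosive.
\item For some $K>1$, \ $\displaystyle\int_0n\big(\Pv(t\le\sigma\le Kt)\big)\,\dd t<\infty$.
\end{enumerate}
In particular, suppose that
\begin{equation}\label{eq:reg}
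\limsup_{t\downarrow0}F_\sigma(at)/F_\sigma(t)<1\quad\text{for some }a\in(0,1).
\end{equation}
Then the epidemic is explosive if and only if $(X,F_\sigma)$ and $(X,F_I)$ both are.
\end{theorem}
\begin{proof}
By \eqref{eq:gplump} there is a $j$ with $s_{k+j}\le s_k^2/2$ for all $k$. Since $n(p)\le k$ if and only if $s_k\le p$, it follows that
\begin{equation}\label{eq:nrules}
n(pp')\le n(p)+n(p')+j,\qquad n(p+p')\ge\min\{n(p),n(p')\}-j .
\end{equation}
As $G(Kt)\ge F_I(t)\,\Pv(t\le\sigma\le Kt)$, the first inequality and \eqref{eq:ntest} show that (ii) implies (i). Under \eqref{eq:reg}, $\Pv(t\le\sigma\le t/a)\ge cF_\sigma(t)$ for some $c>0$ and all small $t$. So (ii) holds whenever $(X,F_\sigma)$ is explosive, which proves the last statement.

Now suppose that (ii) fails, and write $a_K(t):=n(\Pv(t\le\sigma\le Kt))$. For $t\in[2^{-i-1},2^{-i}]$ we have $a_{2K}(t)\le a_K(2^{-i})$. Hence, for each $K>1$, every tail of $\sum_i2^{-i}a_K(2^{-i})$ is infinite. We can therefore choose disjoint finite sets of integers $S_m\subset[3m,\infty)$, $m\ge1$, and integers $0\le n_i\le a_{2^m}(2^{-i})$ for $i\in S_m$, such that
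\[
2^{-m}\le\sum_{i\in S_m}2^{-i}n_i\le2^{1-m}.
\]
Let $H(t):=\sum_m\sum_{i\in S_m}n_i\ind\{t<2^{-i}\}$. This function is finite, non-increasing and right-continuous on $(0,\infty)$, with $H(0+)=\infty$ and $\int_0^1H\le2$. Define the law of $I$ by $F_I(t):=s_{H(t)}$ for $0<t<1$ and $F_I(1):=1$. Then $n(F_I(t))=H(t)$ on $(0,1)$, so $(X,F_I)$ is explosive by \eqref{eq:ntest}.

For $i\in S_m$ and $t\le2^{m-i}$,
\[
G(t)\le\Pv(I<2^{-i})+\Pv(2^{-i}\le\sigma\le2^{m-i}).
\]
The first term is at most $s_{n_i}$, so \eqref{eq:nrules} gives $n(G(t))\ge n_i-j$. The intervals $(2^{m-i-1},2^{m-i}]$, $i\in S_m$, are disjoint and contained in $(0,4^{-m}]$. Thus
\[
\int_0^{4^{-m}}n(G(t))\,\dd t\ge\sum_{i\in S_m}2^{m-i-1}(n_i-j)\ge\frac12-j4^{-m}.
\]
This does not tend to $0$ as $m\to\infty$, so $n(G(t))$ is not integrable at $0$. By \eqref{eq:ntest} the epidemic is conservative, and (i) fails.
\end{proof}

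\begin{example}[Two explosive BPs that give a conservative epidemic]\label{ex:counter}
Let $t_k:=(k!)^{-2}$ and $\Pv(\sigma=t_k)=2^{-k}$ for $k\ge1$. Then $F_\sigma(t)\ge t$ for small $t$, so $(X,F_\sigma)$ is explosive for every plump $X$. For each $K$, the probability $\Pv(t\le\sigma\le Kt)$ vanishes on intervals arbitrarily close to $0$, so (ii) fails. Hence, for \emph{every} plump $X$, some $I$ with $(X,F_I)$ explosive makes the epidemic conservative.

When $X$ is a plump power-law, here is such an $I$. Let $I$ take values in $\{2t_k:k\ge3\}\cup\{1\}$, with $F_I(2t_k)=\exp(-\exp(1/t_{k-2}))$. The integral of $\log\log(1/F_I)$ over $[2t_k,2t_{k-1})$ is at most $2t_{k-1}/t_{k-2}=2/(k-1)^2$, so $(X,F_I)$ is explosive. But for $t\in[t_k,t_{k-1})$ we have $G(t)\le F_I(2t_{k+1})=\exp(-\exp(1/t_{k-1}))$. So the integral of $\log\log(1/G)$ over each such interval is at least $3/4$, and the epidemic is conservative.
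\end{example}

\begin{remark}
Example \ref{ex:counter} contradicts \cite[Theorems 7.1 and 7.2]{Kom16}. The proofs there first treat the case \eqref{eq:reg}, and then take $F_\sigma$ to be slowly varying at $0$ when \eqref{eq:reg} fails. However, the failure of \eqref{eq:reg} only gives that the $\limsup$ equals $1$, not that the limit does. Under \eqref{eq:reg}, Theorem \ref{thm:incu} confirms both statements, as well as the conjecture of \cite{Kom16} on the forward process.
\end{remark}

\section{Further examples}\label{s:examples}

\subsection{Pure birth reproduction}
Let the differences $\sigma_j-\sigma_{j-1}$, with $\sigma_0=0$, be independent exponential variables with rates $\theta_j>0$. If $\sum_j1/\theta_j<\infty$, a single individual explodes. Otherwise \eqref{eq:A} holds. By Remark \ref{rem:laplace}, the BP is then explosive if and only if some chain satisfies
\[
\sum_k\min\Big\{\frac{\log N_{k+1}}{\al_{N_k}},\ \frac{\log N_k}{\beta(N_k,N_{k+1})}\Big\}<\infty,
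\]
where $\al=\al_N$ and $\beta=\beta(N,M)$ are the positive roots of
\[
\sum_{i=1}^N\prod_{j=1}^i\frac{\theta_j}{\theta_j+\al}=1+\frac1N,\qquad\prod_{j=1}^M\Big(1+\frac{\beta}{\theta_j}\Big)=N .
\]
Galganov and Ilienko \cite{GI26} constructed oscillating rates with $\sum_j1/\theta_j=\infty$ for which the BP explodes. They asked whether this is possible with monotone or regularly varying rates. It is not.

\begin{corollary}
If $(\theta_j)$ is monotone or regularly varying, the BP is explosive if and only if $\sum_j1/\theta_j<\infty$.
\end{corollary}
\begin{proof}
Let $S(n):=\sum_{j\le n}1/\theta_j\to\infty$. We show that the BP is conservative. Increasing the rates only makes births earlier. A regularly varying sequence of positive index is asymptotic to a non-decreasing one \cite[Theorem 1.5.3]{BGT}, and a non-increasing sequence, or one of index at most $0$, is $O(j)$. So we may assume that $(\theta_j)$ is non-decreasing.

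Put $J_N:=\lceil3\log N\rceil$, so that $2^{J_N}>N^2$. We claim that for $N\ge16$ and $M\ge N^2$,
\begin{equation}\label{eq:pure}
c(N,M)\ge\tfrac14\big(S(J_M)-S(J_N)\big).
\end{equation}
If $\la\ge\theta_{J_N}$, then $\Ev[\e^{-\la\sigma_i}]\le2^{-\min\{i,J_N\}}$ for all $i$. Consequently
\begin{equation}\label{eq:pure2}
m_N(\la)<1+1/N\quad\text{and}\quad\Ev[\e^{-\la\sigma_M}]<N^{-2}.
\end{equation}
By the first inequality $\al_N\le\theta_{J_N}$, so
\[
\frac{\log M}{\al_N}\ge\frac{J_M}{4\theta_{J_N}}\ge\frac14\big(S(J_M)-S(J_N)\big).
\]
Next let $\la:=(\log N)/q(N,M)$. Then $\Ev[\e^{-\la\sigma_M}]\ge N^{-2}$, so $\la<\theta_{J_N}$ by \eqref{eq:pure2}. Using $\log(1+y)\ge y/2$ on $[0,1]$,
\[
2\log N\ge\sum_{j\le M}\log\Big(1+\frac\la{\theta_j}\Big)\ge\frac\la2\big(S(M)-S(J_N)\big).
\]
As $M\ge J_M$, this gives $q(N,M)\ge\frac14(S(J_M)-S(J_N))$ and proves \eqref{eq:pure}. The bound telescopes along any chain, so every chain has infinite length, and Theorem \ref{thm:main} applies.
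\end{proof}

\subsection{The moment assumption in the series test}
Our last example shows that $\xi(t_0)^\ve$ in Theorem \ref{thm:series} cannot be replaced by any function of subpolynomial growth. In particular, the term $q(N,M)$ in Theorem \ref{thm:main} is needed.

\begin{example}\label{ex:moment}
Let $\psi\ge0$ satisfy $\psi(n)\le n^{o(1)}$. We construct an explosive BP whose total offspring $X$ has $\Ev[\psi(X)]<\infty$, and for which \eqref{eq:series} fails.

For each $r$, we have $\psi(n^r)\le\sqrt n$ for all large $n$. So there is a chain $N_{k+1}=N_k^{r_k}$, with integers $2\le r_k\uparrow\infty$, such that $\psi(N_{k+1})\le\sqrt{N_k}$ for all $k$. Choose $k_1<k_2<\cdots$ with $\log r_{k_m}\ge2^m$, and put $t_k:=\sum_m2^{-m}k_m^{-1}\ind\{k\le2k_m\}$. Then $t_k$ is non-increasing, $\sum_kt_k<\infty$ and $\sum_kt_k\log r_k=\infty$.

With probability $1/N_k$, let an individual have $N_{k+1}$ children, all born at age $t_k$. With the remaining probability, let her have none. Then $\Ev[\psi(X)]<\infty$. The BP is explosive because $q(N_k,N_{k+1})\le t_k$. For $N_k\le N\le N_{k+1}/4$,
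\[
m_N(\la)\le N\e^{-\la t_k}\sum_{j\le k}\frac1{N_j}+N\sum_{j>k}\frac1{N_j}\le\frac N8\e^{-\la t_k}+\frac12,
\]
so $\al_N\le(\log N)/t_k$. These values of $N$ contribute at least $t_k\log(r_k-1/2)\ge\frac12t_k\log r_k$ to the series in \eqref{eq:series}, which therefore diverges.
\end{example}

\end{document}
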